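\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{On the nef cones of threefolds of globally $F$-regular type}
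\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nef cone of a threefold of dense globally $F$-regular type is generated by finitely many semi-ample classes, and that it is unchanged by reduction modulo almost every prime. This settles, in dimension three, the part of the Schwede--Smith conjecture that concerns nef cones. The same conclusions hold in every family of threefolds with a Zariski dense set of Fano type fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties are defined over algebraically closed fields, of characteristic zero unless we say otherwise or speak of a special fiber.

A normal projective variety $X$ is of \emph{Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. The nef cone of such a variety is generated by finitely many semi-ample classes. We show that a threefold has this property as soon as a Zariski dense set of its specializations is of Fano type. The main examples come from the Frobenius morphism.

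\begin{definition}
A normal projective variety $V$ in characteristic $p$ is \emph{globally $F$-regular} if, for every effective Cartier divisor $D$, the map $\cO_V\to F^e_*\cO_V(D)$ splits for some $e>0$.

Let $X$ be a normal projective variety in characteristic zero, with a model over a finitely generated $\Z$-subalgebra $A$ of the ground field. Then $X$ is of \emph{globally $F$-regular type} if the geometric fibers over all closed points of a non-empty open subset of $\operatorname{Spec}A$ are globally $F$-regular. It is of \emph{dense globally $F$-regular type} if this holds over a Zariski dense set of closed points.
\end{definition}

Schwede and Smith proved that globally $F$-regular varieties are of Fano type, and that varieties of Fano type in characteristic zero are of globally $F$-regular type \cite{SS10}. The boundary in their first result depends on $p$, so the converse of the second result does not follow.

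\begin{conjecture}[{\cite[Question 7.1]{SS10}}]\label{conj}
A variety of globally $F$-regular type is of Fano type.
\end{conjecture}

The conjecture is known for surfaces \cite{GT16,HP15,Oka17}, for Mori dream spaces \cite{GOST15}, and for smooth threefolds with nef anticanonical divisor \cite{CKT24}. By \cite{BCHM10,GOST15}, a $\Q$-factorial variety $X$ of globally $F$-regular type satisfies it if and only if $X$ is a Mori dream space \cite{HK00}. For such $X$, the conjecture is therefore the conjunction of two finiteness statements:
\begin{enumerate}
\item[(N)] the nef cone of $X$, and of each small $\Q$-factorial modification of $X$, is generated by finitely many semi-ample classes;
\item[(M)] finitely many of these nef cones cover the movable cone of $X$.
\end{enumerate}

We prove (N) in dimension three, with no hypothesis on $-K_X$ and none on the singularities beyond normality. We do not prove (M), and Conjecture~\ref{conj} itself remains open for threefolds.

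\begin{theorem}\label{thm: F}
Let $X$ be a threefold of dense globally $F$-regular type. Then $\Nef(X)$ is a rational polyhedral cone, and every nef Cartier divisor on $X$ is semi-ample. Moreover, specialization identifies $\Nef(X)$ with the nef cone of every geometric closed fiber over a non-empty open subset of $\operatorname{Spec}A$.
\end{theorem}

The closest earlier result is due to Cascini, Kawakami and Takagi. On a threefold of globally $F$-regular type, they proved that a nef divisor is semi-ample if its stable base locus has dimension at most one \cite{CKT24}. As far as we know, polyhedrality had been established only when $X$ was already known to be of Fano type.

Each globally $F$-regular reduction of $X$ in large characteristic has a polyhedral nef cone, but a priori these cones could be smaller than $\Nef(X)$ and merely converge to it. In general, a nef line bundle can have non-nef reductions at almost all primes \cite{Lan15}. It would not even suffice to know that each nef line bundle stays nef for almost all $p$. The exceptional primes could depend on the line bundle, and irrational extremal rays would go undetected.

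Our proof uses only that the reductions are of Fano type, so it applies to geometric families as well.

\begin{theorem}\label{thm: family}
Let $T$ be an integral scheme of finite type over $\Z$ or over a field, whose function field has characteristic zero. Let $\cX\to T$ be a projective morphism with geometric generic fiber $X$. Suppose that the geometric fiber $X_s$ is a threefold of Fano type for all $s$ in a Zariski dense set $\Sigma$ of closed points. Then the following hold.
\begin{enumerate}
\item $\Nef(X)$ is a rational polyhedral cone.
\item Every nef Cartier divisor on $X$ is semi-ample.
\item After a dominant \'etale base change of $T$, specialization gives isomorphisms
\[
N^1(X)\simeq N^1(X_s),\qquad \Nef(X)\simeq \Nef(X_s)
\]
for every closed point $s\in T$.
\end{enumerate}
\end{theorem}

Over $\mathbb C$, Choi, Li and Zhou asked whether $X$ must be of Fano type in this situation \cite[Question 1.1]{CLZ25}. They proved this in every dimension, together with the generic invariance of cones, in three cases: the fibers over $\Sigma$ are weak Fano, they have bounded klt complements, or $\Sigma$ is very general. Kim treated surfaces, and families with constant anticanonical volume over $\Sigma$ \cite{Kim25}. For nef cones of threefolds, Theorem~\ref{thm: family} needs none of these assumptions. Hence Noetherian induction applies to the Fano type members of an arbitrary family, whether or not they form a constructible set.

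\begin{theorem}\label{thm: bounded}
Let $\cX\to T$ be a projective morphism of schemes of finite type over $\mathbb C$, with a fixed relatively ample line bundle. Let $\mathcal F$ be the set of closed fibers that are threefolds of Fano type.
\begin{enumerate}
\item There is an integer $d$ such that the Mori cone of every member of $\mathcal F$ is generated by at most $d$ curves of degree at most $d$.
\item The targets of all contraction morphisms from members of $\mathcal F$ form a bounded family.
\end{enumerate}
\end{theorem}

Here is the idea of the proof. Boundedness of complements gives a dlt Calabi--Yau pair $(Y,B)$ over $X$. On a special fiber, the regular functions on the complement of $B$ produce a divisor that is big on each of its own components. This divisor depends on the fiber, and its sections need not lift. So we argue in the opposite direction. If $\Nef(Y)$ is not rational polyhedral, we extract finitely many nef classes on the components of $B$ that forbid such a divisor. We show that these classes can be chosen rational and effective. They then stay nef on a general special fiber, which gives a contradiction.

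The paper is arranged as follows. Section~\ref{sec: pre} states the results that we quote and proves some lemmas on surfaces and volumes. Section~\ref{sec: boundary} transfers positivity from the special fibers to the boundary of $(Y,B)$. Theorems~\ref{thm: F}, \ref{thm: family} and~\ref{thm: bounded} are proved in Section~\ref{sec: cones}. Section~\ref{sec: examples} gives examples and describes what is left of Conjecture~\ref{conj}.

\section{Preliminaries}\label{sec: pre}

\subsection{Notation and terminology}\label{subsec: notation}

We follow \cite{KM98,Kol13} for singularities of pairs. The spaces $N^1(V)$ and $N_1(V)$ of numerical classes have real coefficients. A divisor is \emph{num-effective} if it is numerically equivalent to an effective $\Q$-divisor. A \emph{contraction morphism} is a projective morphism $f\colon V\to Z$ with $f_*\cO_V=\cO_Z$.

Let $H$ be an ample divisor on a normal projective threefold $V$, in any characteristic. By the Hodge index theorem, the form $(D,D')\mapsto D\cdot D'\cdot H$ on $N^1(V)$ is non-degenerate, with exactly one positive eigenvalue. In particular,
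\begin{equation}\label{eq: Hodge}
D\equiv 0\quad\Longleftrightarrow\quad D\cdot H^2=D^2\cdot H=0.
\end{equation}

Let $G$ be a prime divisor on a $\Q$-factorial projective threefold $Y$. We write $\widetilde G$ for the minimal resolution of the normalization of $G$. For $\ell\in N^1(\widetilde G)$ and a divisor $D$ on $Y$, we abbreviate $\ell\cdot D|_{\widetilde G}$ to $\ell\cdot D$. The different is effective, and $K_{\widetilde G}$ is nef over the normalization. Hence adjunction and the negativity lemma give
\begin{equation}\label{eq: adjunction}
(K_Y+G)|_{\widetilde G}\sim_\Q K_{\widetilde G}+\Theta\qquad\text{with }\Theta\ge0.
\end{equation}

In the setting of Theorem~\ref{thm: family}, the variety $X$ is a normal threefold, since this property of geometric fibers is constructible. We may replace $T$ by an integral scheme \'etale over it, and $\Sigma$ by its preimage, which is again dense. After such a replacement, any finite collection of varieties, morphisms and divisors over $\overline{k(T)}$ spreads out over $T$. A subscript $s$ denotes the restriction to the geometric fiber over $s$.

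A statement holds for \emph{general} $s$ if it holds for all $s$ after such a replacement. For general $s$, normality, birationality, intersection numbers and the decomposition of a given divisor into primes are preserved. Also, the characteristic of $k(s)$ is zero or exceeds any prescribed bound.

\subsection{Results from the minimal model program}

\begin{theorem}\label{thm: FT}
There are positive integers $n$ and $p_0$ with the following property. Let $V$ be a threefold of Fano type over an algebraically closed field of characteristic zero or greater than $p_0$.
\begin{enumerate}
\item There exists $D\in|-nK_V|$ such that $(V,\frac1nD)$ is lc.
\item Every nef Cartier divisor $L$ on $V$ is semi-ample.
\item For such $L$, we have $H^i(V,\cO_V(L))=0$ for all $i>0$.
\end{enumerate}
\end{theorem}

Taking a small $\Q$-factorialization and running a $(-K_V)$-MMP \cite{BCHM10,Bir16,BW17} reduces (1) to the case where $-K_V$ is nef. That case is \cite[Theorem 1.7]{Bir19} in characteristic zero and \cite[Theorem 1.1]{Jia26} in large characteristic. In characteristic zero, (2) and (3) are the base point free theorem and Kawamata--Viehweg vanishing. In large characteristic, they are \cite[Theorem 1.2]{BW17} and \cite[Theorem 1.3]{Jia26}.

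The reference \cite{Jia26} is a recent preprint, which credits J.~Liu for several of its boundedness results. It is not needed when $T$ is a variety in characteristic zero.

We use the cone theorem of Ambro and Fujino in the following form.

\begin{theorem}[{\cite{Amb03}, \cite[Theorem 1.1]{Fuj11}}]\label{thm: cone}
Let $V$ be a normal projective variety, $\Delta\ge0$ a $\Q$-divisor with $K_V+\Delta$ $\Q$-Cartier, and $A$ an ample $\Q$-divisor. Consider the $(K_V+\Delta+A)$-negative extremal rays of $\NE(V)$ that do not lie in the closed cone generated by the curves in the non-lc locus of $(V,\Delta)$. There are finitely many of them, and each is spanned by a curve.
\end{theorem}

\begin{theorem}[{\cite[Theorem A(b)]{LMPTX23}}]\label{thm: nonvanishing}
Let $(Y,B)$ be a projective $\Q$-factorial lc threefold pair such that $Y$ is uniruled and $-(K_Y+B)$ is nef. Then every nef Cartier divisor on $Y$ is num-effective.
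\end{theorem}

\subsection{Nef classes on surfaces}

In this subsection, $S$ is a smooth projective surface. The first lemma is a standard consequence of the classification of surfaces (cf.\ \cite{HL20}). We include a proof.

\begin{lemma}\label{lem: effective}
Let $L$ be a nef $\Q$-divisor on $S$ with $L^2>0$ or $K_S\cdot L\le0$. Then $L$ is num-effective. Consequently, if $S$ is defined over $\overline{k(T)}$, then $L_s$ is nef for general $s$.
\end{lemma}

\begin{proof}
The second assertion follows from the first. Indeed, if $L\equiv E\ge0$, then a curve that is negative for $L_s$ must be a component of $E_s$. These components are the specializations of the components of $E$, on which $L$ is non-negative.

For the first assertion, we may assume that $L$ is Cartier, $L\not\equiv0$ and $L^2=0$. After contracting $(-1)$-curves, we may also assume that $L$ is positive on every $(-1)$-curve. For $m\gg0$ we have $h^2(mL)=0$, so
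\[
h^0(mL)\ge-\tfrac m2K_S\cdot L+\chi(\cO_S).
\]
It remains to treat the case where $K_S\cdot L=0$ and $\chi(\cO_S)\le0$.

Suppose that $\kappa(S)\ge0$. An effective pluricanonical divisor contains every $(-1)$-curve, so $S$ is minimal. If $K_S\not\equiv0$, then $L$ is numerically a positive multiple of $K_S$ by the Hodge index theorem, and we are done. Otherwise $S$ is an \'etale quotient of an abelian surface. The pullback of $L$ is num-effective by \cite[Lemma 1.1]{Bau98}, and hence so is $L$.

Suppose that $\kappa(S)=-\infty$. Then there is a birational morphism $\mu\colon S\to S_0$ to a $\mathbb P^1$-bundle over a curve $C$ of genus $g\ge1$. Let $f$ be the class of a fiber, and put $\xi=-\frac12K_{S_0/C}$. Write
\[
L\equiv\mu^*(a\xi+bf)-\sum m_iE_i,
\]
where the $E_i$ are the total transforms of the successive exceptional curves. If $a=L\cdot f$ vanishes, then $L$ is proportional to $f$, so we assume $a>0$. Since $E_i$ and $\mu^*f-E_i$ are effective classes, we have $0\le m_i\le a$. The equation $L^2=0$ reads $2ab=\sum m_i^2$, and therefore
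\[
0=K_S\cdot L=(2g-2)a+\sum m_i\left(1-\frac{m_i}{a}\right).
\]
Thus $g=1$ and each $m_i$ is $0$ or $a$.

If $S\ne S_0$, then the last exceptional curve has $L$-degree $a$. It has multiplicity one in its fiber, and $L$ is trivial on the other components. Since $K_S\cdot f=-2$, one of these is a $(-1)$-curve, contrary to our assumption. Hence $S=S_0$, $b=0$ and $L\equiv-\frac a2K_S$.

After an \'etale double cover of $C$, the invariant $e$ of the ruled surface is even and at least $-1$. So $e\ge0$, and $-K_S\equiv2C_0+ef$ is effective, where $C_0$ is a minimal section. Pushing forward finishes the proof.
\end{proof}

The next two lemmas let us apply Lemma~\ref{lem: effective} to classes that are a priori only real.

\begin{lemma}\label{lem: ruling}
Let $\ell\in N^1(S)$ be nef, with $\ell^2=0$ and $K_S\cdot\ell<0$. Then $\ell$ is a positive multiple of a rational class.
\end{lemma}

\begin{proof}
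The face $\ell^\perp\cap\NE(S)$ contains $\ell$, so it contains a $K_S$-negative extremal ray. Let $C$ be a curve spanning this ray. If $C^2\ge0$, then $\ell$ is proportional to $C$ by the Hodge index theorem. Otherwise $C$ is a $(-1)$-curve. We contract it and use induction on the Picard number.
\end{proof}

\begin{lemma}\label{lem: rational}
Let $D\ge0$ and $N$ be $\Q$-divisors on $S$. Suppose that a non-zero nef class $\ell\in N^1(S)$ satisfies $\ell\cdot D=0$ and $\ell\cdot N\le0$. Then some non-zero rational nef class satisfies the same two conditions.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is not proportional to a rational class. We make two observations.

First, let $F$ be a pseudo-effective $\Q$-divisor with $\ell\cdot F\le0$. The positive part $P$ of its Zariski decomposition is rational and satisfies $\ell\cdot P=0$. By the Hodge index theorem, $P\equiv0$. Hence $F$ is num-effective. If $F$ is effective, then it equals its negative part, so its support is negative definite.

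Second, let $A$ be an ample divisor and $Q$ an effective divisor with negative definite support. There is an effective $\Q$-divisor $Q'$ supported on $Q$ such that $A_Q:=A+Q'$ is orthogonal to every component of $Q$. The class $A_Q$ is rational, nef and non-zero.

By the first observation, $D$ has negative definite support. Add to $N$ a $\Q$-divisor supported on $D$ to obtain $\overline N$ orthogonal to all components of $D$. Then $\ell\cdot\overline N=\ell\cdot N\le0$.

If $\overline N$ is not pseudo-effective, choose an ample $A$ with $A\cdot\overline N<0$. Then
\[
A_D\cdot N=A_D\cdot\overline N=A\cdot\overline N<0,
\]
so $A_D$ is the required class.

If $\overline N$ is pseudo-effective, then $\overline N\equiv E\ge0$, and $D+E$ has negative definite support, both by the first observation. The class $A_{D+E}$ is orthogonal to $\overline N$ and to the components of $D$. Hence it is orthogonal to $N$.
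\end{proof}

\subsection{A lower bound for volumes}

The following is a variant of the usual proof of Siu's inequality \cite[Theorem 2.2.15]{Laz04}.

\begin{lemma}\label{lem: volume}
Let $Y$ be a normal projective threefold and $M$ an effective Cartier divisor. Suppose that there is an ample $\Q$-divisor $H$ with $M\cdot G\cdot H\ge0$ for every component $G$ of $M$. Then
\[
\vol(L+tM)\ge(L+tM)^3
\]
for every nef class $L\in N^1(Y)$ and every $t\ge0$.
\end{lemma}

\begin{proof}
By continuity and homogeneity, we may assume that $L$ is an ample Cartier divisor and that $t$ is a positive integer.

The sheaf $\cO_M$ has a finite filtration in which each quotient either has support of dimension at most one, or is a torsion-free sheaf $\mathcal E$ of rank one on a component $G$. For a Cartier divisor $D$ on $Y$, the space $H^2(G,\mathcal E(D))$ is dual to $\operatorname{Hom}(\mathcal E(D),\omega_G)$. A non-zero element of the latter is injective. Comparing Hilbert polynomials with respect to $H$, we see that no such element exists once $D\cdot G\cdot H$ exceeds a constant independent of $D$. Therefore, for $k\gg0$,
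\[
H^2(M,\cO_M(kL+jM))=0\qquad\text{for all }j\ge0.
\]

For $k\gg0$ we also have $H^2(Y,\cO_Y(kL))=0$. The restriction sequences to $M$ then give $H^2(Y,\cO_Y(kL+jM))=0$ for all $j\ge0$, by induction on $j$. Hence $h^0(k(L+tM))\ge\chi(k(L+tM))$, and the lemma follows from asymptotic Riemann--Roch.
\end{proof}

\section{Positivity along the boundary}\label{sec: boundary}

Throughout this section we keep the assumptions of Theorem~\ref{thm: family}.

\subsection{A Calabi--Yau model}

The passage from bounded complements on special fibers to a complement on the generic fiber is taken from \cite[Theorem 1.2]{CLZ25}.

\begin{proposition}\label{prop: model}
There are a projective birational morphism $\pi\colon Y\to X$ and a $\Q$-factorial dlt pair $(Y,B)$ with $K_Y+B\sim_\Q0$ such that, for general $s\in\Sigma$,
\begin{enumerate}
\item $B_s$ is big, and
\item $B_s\sim_\Q B'$ for some effective $\Q$-divisor $B'$ on $Y_s$ with $\lfloor B'\rfloor=0$.
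\end{enumerate}
\end{proposition}

\begin{proof}
Let $n$ be as in Theorem~\ref{thm: FT}. For general $s$, the sheaf $\cO_X(-nK_X)$ specializes to $\cO_{X_s}(-nK_{X_s})$, and a basis of its sections specializes to a basis. In particular, $|-nK_X|$ is not empty.

Choose a resolution $\mu\colon W\to X$ with the following property: for $D\in|-nK_X|$,
\[
\mu^*\left(K_X+\tfrac1nD\right)=K_W+F+\tfrac1nD_W,
\]
where $F$ is a fixed $\Q$-divisor with simple normal crossing support, and $D_W$ runs through a base point free linear system. For general $s$, the same formula describes all members of $|-nK_{X_s}|$. If $s\in\Sigma$, one of these members gives an lc pair, so the coefficients of $F$ are at most one. By Bertini's theorem, $(X,\frac1nD)$ is lc for general $D$.

Let $\pi\colon(Y,B)\to(X,\frac1nD)$ be a $\Q$-factorial dlt modification. Every $\pi$-exceptional divisor has coefficient one in $B$.

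For general $s\in\Sigma$, choose a klt pair $(X_s,\Delta)$ with $-(K_{X_s}+\Delta)$ ample, and write $K_{Y_s}+\Delta'=\pi_s^*(K_{X_s}+\Delta)$. For a small rational $t>0$, the divisor $\Gamma=(1-t)B_s+t\Delta'$ is effective and has coefficients less than one. Moreover,
\[
B_s-\Gamma\sim_\Q-t\,\pi_s^*(K_{X_s}+\Delta)
\]
is nef and big. This proves (1). By Kodaira's lemma, a nef and big $\Q$-divisor is $\Q$-linearly equivalent to an effective divisor with arbitrarily small coefficients. This proves (2).
\end{proof}

We fix $(Y,B)$ from now on, and write $B=\sum b_GG$ with $b_G>0$. Let $G$ be a component of $B$, and let $\ell$ be a nef class on $\widetilde G$. Then \eqref{eq: adjunction} gives
\begin{equation}\label{eq: K}
K_{\widetilde G}\cdot\ell\le(1-b_G)\,\ell\cdot G-\sum_{G'\ne G}b_{G'}\,\ell\cdot G'.
\end{equation}
Here $\ell\cdot G'\ge0$ for every $G'\ne G$.

\subsection{Polar divisors on special fibers}

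\begin{proposition}\label{prop: polar}
After replacing $\Sigma$ by a dense subset, there is a non-empty set $\cG$ of components of $B$, containing all components of $\lfloor B\rfloor$, with the following property. For each $s\in\Sigma$, there is a divisor
\[
M=\sum_{G\in\cG}a_GG,\qquad a_G\in\Z_{>0},
\]
such that $M_s|_{\widetilde G_s}$ is big for every $G\in\cG$. The coefficients $a_G$ may depend on $s$.
\end{proposition}

\begin{proof}
Fix a general $s\in\Sigma$, and let $R$ be the ring of regular functions on $Y_s\setminus\operatorname{Supp}B_s$. Since $B_s$ is big, the fraction field of $R$ is the function field of $Y_s$.

Let $\cG(s)$ be the set of components $G$ of $B$ such that some element of $R$ has a pole along $G_s$. It is non-empty because $R$ contains non-constant functions. Write the divisor in Proposition~\ref{prop: model}(2) as $B'=B_s+\frac1m\dv(f)$. Then $f\in R$, and $f$ has a pole along every component of $\lfloor B_s\rfloor$. So $\cG(s)$ contains the components of $\lfloor B\rfloor$. There are finitely many possibilities for $\cG(s)$, so one of them, $\cG$, occurs on a dense subset of $\Sigma$.

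Let $s$ belong to this subset, and let $G\in\cG$. Choose rational functions $h_1,h_2$ that are units at the generic point of $G_s$ and whose restrictions to $G_s$ are algebraically independent. Write $h_i=g_i/g_0$ with $g_0,g_1,g_2\in R$. The three functions $g_i$ have the same order along $G_s$. Multiplying them by a power of an element of $R$ with a pole along $G_s$, we may assume that this order is negative.

Let $M^G$ be the smallest effective divisor supported on $B$ such that $M^G_s+\dv(g_i)\ge0$ for $i=0,1,2$. Its components belong to $\cG$, and $G$ is one of them. The subsystem of $|M^G_s|$ spanned by $1,g_0,g_1,g_2$ has no fixed component. Hence the restriction of $M^G_s$ to $\widetilde G'_s$ is $\Q$-linearly equivalent to an effective divisor for every $G'\in\cG$.

None of the divisors $M^G_s+\dv(g_i)$ contains $G_s$. Their restrictions, after passing to a Cartier multiple, define a generically finite rational map from $\widetilde G_s$ to $\mathbb P^2$. So $M^G_s|_{\widetilde G_s}$ is big. The sum $M=\sum_{G\in\cG}M^G$ has the required property.
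\end{proof}

\subsection{Consequences for the generic fiber}

We do not know that the divisors of Proposition~\ref{prop: polar} are big on the components of the generic fiber. In each of the next two proofs, we first fix finitely many nef classes that specialize, and only then choose $s$ and $M$.

\begin{proposition}\label{prop: surface}
Let $G\in\cG$, and let $\ell\in N^1(\widetilde G)$ be a non-zero nef class. Then $\ell\cdot G'>0$ for some $G'\in\cG$.
\end{proposition}

\begin{proof}
Suppose not. Then $\ell\cdot G\le0$, and $\ell\cdot G'=0$ for all $G'\in\cG\setminus\{G\}$. Apply Lemma~\ref{lem: rational} with
\[
N=G|_{\widetilde G},\qquad D=\sum_{G'\in\cG\setminus\{G\}}G'|_{\widetilde G}.
\]
It allows us to assume that $\ell$ is rational.

By \eqref{eq: K}, we have $K_{\widetilde G}\cdot\ell\le0$. So Lemma~\ref{lem: effective} shows that $\ell_s$ is nef for general $s$. It is non-zero, because its degree with respect to an ample divisor is positive. Take such an $s$ in $\Sigma$, and let $M$ be given by Proposition~\ref{prop: polar}. A big class and a non-zero nef class on a surface have positive intersection. Hence $\ell\cdot M=\ell_s\cdot M_s>0$, a contradiction.
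\end{proof}

\begin{proposition}\label{prop: big}
Let $L\in N^1(Y)$ be a non-zero nef class. Then there is an effective $\Q$-divisor $M$ supported on $B$ such that $L+M$ is big.
\end{proposition}

\begin{proof}
Suppose first that $L^2\cdot G>0$ for some $G\in\cG$. Write $G=A_1-A_2$ with $A_1,A_2$ ample. By Siu's inequality,
\[
\vol(L+tG)\ge(L+tA_1)^3-3t(L+tA_1)^2\cdot A_2=L^3+3tL^2\cdot G+O(t^2).
\]
This is positive for small $t>0$, and we are done.

We may therefore assume that each of the nef classes $\ell_G:=L|_{\widetilde G}$, for $G\in\cG$, has square zero. Consider the symmetric form
\[
q(D,D')=L\cdot D\cdot D'
\]
on the real vector space with basis $\cG$. Its entries $q(G,G')=\ell_G\cdot G'$ are non-negative for $G\ne G'$.

\medskip
\noindent Step 1. We show that $q$ is not negative semi-definite.

Assume that it is. Let $G\in\cG$ satisfy $\ell_G\ne0$. Then $\ell_G\cdot G=q(G,G)\le0$, so Proposition~\ref{prop: surface} gives $G'\ne G$ with $\ell_G\cdot G'>0$. By \eqref{eq: K}, we get $K_{\widetilde G}\cdot\ell_G<0$. Lemma~\ref{lem: ruling} shows that $\ell_G$ is a positive multiple of a rational class. By Lemma~\ref{lem: effective}, its general specialization is nef.

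Choose $s\in\Sigma$ such that all the classes $(\ell_G)_s$ are nef, and let $M=\sum a_GG$ be given by Proposition~\ref{prop: polar}. Then
\[
0\ge q(M,M)=\sum_{G\in\cG}a_G\,(\ell_G)_s\cdot M_s.
\]
Every term with $\ell_G\ne0$ is positive. Hence $\ell_G=0$ for all $G\in\cG$.

Let $H$ be an ample divisor on $Y$, spread out before $s$ was chosen. We have shown that $L\cdot M\cdot H=0$. On the other hand,
\[
M^2\cdot H=\sum_{G\in\cG}a_G\,M_s|_{\widetilde G_s}\cdot H_s>0.
\]
Since $L\ne0$, the Hodge index theorem gives $L^2\cdot H<0$. This contradicts the nefness of $L$.

\medskip
\noindent Step 2. We construct the divisor $M$ of the statement.

By Step 1, the largest eigenvalue of the matrix $(q(G,G'))$ is positive. The off-diagonal entries are non-negative, so by the Perron--Frobenius theorem this eigenvalue has an eigenvector with non-negative entries. We obtain a non-zero effective $\R$-divisor $M$ supported on $B$ with
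\[
L\cdot M\cdot G>0\qquad\text{for every component }G\text{ of }M.
\]
After perturbing the non-zero coefficients and rescaling, we may assume that $M$ is Cartier.

These strict inequalities remain true when $L$ is replaced by a nearby ample $\Q$-divisor. So Lemma~\ref{lem: volume} applies, and
\[
\vol(L+tM)\ge L^3+3tL^2\cdot M+3t^2L\cdot M^2+t^3M^3.
\]
The first two terms are non-negative, and $L\cdot M^2>0$. Hence $L+tM$ is big for small rational $t>0$.
\end{proof}

\section{Nef cones and their deformation}\label{sec: cones}

\subsection{Finiteness of extremal rays}

We keep the pair $(Y,B)$ of Section~\ref{sec: boundary}, and fix an ample divisor $H$ on $Y$. By a \emph{stratum} we mean either $Y$ or an lc center of $(Y,B)$. There are finitely many strata. Each stratum $V$ is normal, and adjunction gives a dlt pair $(V,B_V)$ with $K_V+B_V\sim_\Q0$. The components of $\lfloor B_V\rfloor$ are smaller strata \cite[\S4.2]{Kol13}.

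\begin{proof}[Proof of Theorem \ref{thm: family}(1)]
We have $\Nef(X)=(\pi^*)^{-1}\Nef(Y)$. So it suffices to prove that $\NE(Y)$ is generated by finitely many classes of curves.

Suppose that it is not. Then $\rho(Y)\ge2$, and there is a sequence of extremal rays $R_i$ of $\NE(Y)$ with the following property:
\begin{itemize}
\item[$(*)$] either the $R_i$ are pairwise distinct, or none of them is spanned by a curve.
\end{itemize}
In the second case the sequence may be constant. Property $(*)$ passes to subsequences.

Let $\iota\colon V\hookrightarrow Y$ be a minimal stratum such that $R_i\subset\iota_*\NE(V)$ for infinitely many $i$. After passing to a subsequence, this holds for all $i$, and no $R_i$ lies in the image of the Mori cone of a smaller stratum. By $(*)$, we have $\dim V\ge2$.

The preimage of $R_i$ in $\NE(V)$ is a non-zero face. Choose an extremal ray $R_i'$ of this face. It maps onto $R_i$, because $H$ is positive on it. Hence the sequence $R_i'$ also satisfies $(*)$. Let $\gamma_i\in R_i'$ be the class with $H\cdot\gamma_i=1$. We may assume that the $\gamma_i$ converge to a class $\gamma\in\NE(V)$ with $H\cdot\gamma=1$.

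\medskip
\noindent Step 1. We show that $G\cdot\iota_*\gamma\le0$ for every component $G$ of $B$.

The pair $(Y,B-b_GG)$ is dlt, and $K_Y+B-b_GG\equiv-b_GG$. Suppose that $G\cdot\iota_*\gamma>0$. Then, for a small rational $\epsilon>0$ and all large $i$, the ray $R_i$ is $(K_Y+B-b_GG+\epsilon H)$-negative. By Theorem~\ref{thm: cone}, this contradicts $(*)$.

\medskip
\noindent Step 2. We show that $E\cdot\gamma\ge0$ for every effective Cartier divisor $E$ on $V$.

For a small rational $\delta>0$, the non-lc locus of $(V,B_V+\delta E)$ is contained in $\lfloor B_V\rfloor$. The closed cone generated by the curves in $\lfloor B_V\rfloor$ is the sum of the images of the Mori cones of its components. An extremal ray contained in this sum is contained in one summand. By the choice of $V$, no $R_i'$ is contained in it.

Suppose that $E\cdot\gamma<0$. Then, for a small rational $\epsilon>0$ and all large $i$, the ray $R_i'$ is $(K_V+B_V+\delta E+\epsilon H|_V)$-negative. By Theorem~\ref{thm: cone}, this again contradicts $(*)$.

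\medskip
\noindent Step 3. We rule out both possibilities for $V$.

Suppose that $V$ is a surface. Then it is a component of $\lfloor B\rfloor$, so $V\in\cG$. A dlt surface is $\Q$-factorial, and the intersection form identifies $N_1(V)$ with $N^1(V)$. By Step 2, the class $\gamma$ is nef. By Step 1, its pullback to $\widetilde V$ is non-positive on every member of $\cG$. This contradicts Proposition~\ref{prop: surface}.

Suppose that $V=Y$. As a limit of extremal classes, $\gamma$ lies on the boundary of $\NE(Y)$. So there is a non-zero nef class $L$ with $L\cdot\gamma=0$. Let $M$ be given by Proposition~\ref{prop: big}. The big class $L+M$ is the sum of an ample class and an effective class. Since $Y$ is $\Q$-factorial, Step 2 gives $(L+M)\cdot\gamma>0$. But Step 1 gives $(L+M)\cdot\gamma=M\cdot\gamma\le0$. This contradiction completes the proof.
\end{proof}

\subsection{Semi-ampleness and specialization}

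Once a divisor is known to stay nef on a special fiber, we lift its sections by vanishing, as in \cite[\S5]{CKT24}.

\begin{proof}[Proof of Theorem \ref{thm: family}(2)]
Let $L$ be a nef Cartier divisor on $X$. We first show that $L_s$ is nef for general $s$.

By Proposition~\ref{prop: model}(1), we have $B\ne0$. So $K_Y\equiv-B$ is negative on a general complete intersection curve, and $Y$ is uniruled. Theorem~\ref{thm: nonvanishing} gives an effective $\Q$-divisor $E\equiv\pi^*L$.

Let $P$ be a component of $E$. Let $e>0$ and $b\in[0,1]$ be its coefficients in $E$ and in $B$. Then $P$ has coefficient one in the effective divisor $B+\frac{1-b}{e}E$. By \eqref{eq: adjunction},
\[
K_{\widetilde P}+\Theta'\equiv\frac{1-b}{e}\,E|_{\widetilde P}\qquad\text{for some }\Theta'\ge0.
\]
Hence the nef divisor $E|_{\widetilde P}$ either has positive square, or has non-positive intersection with $K_{\widetilde P}$. By Lemma~\ref{lem: effective}, for general $s$ the divisor $E_s$ is nef on each of its components. Therefore $E_s$ is nef, and so is $L_s$.

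We may assume that $\cX\to T$ is flat and that $L$ extends to a line bundle on $\cX$. Take a general $s\in\Sigma$. By Theorem~\ref{thm: FT}, there is $m>0$ such that $mL_s$ is base point free and has no higher cohomology. By cohomology and base change, $mL$ is relatively globally generated along the fiber over $s$. By properness, the same holds over a neighborhood of $s$. Hence $mL$ is base point free on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: family}(3)]
By (1) and (2), $\Nef(X)$ is generated by base point free divisors $L_1,\dots,L_r$. After a base change, we may assume the following:
\begin{itemize}
\item $\cX\to T$ is flat, with normal geometric fibers;
\item the $L_i$ extend to relatively globally generated line bundles on $\cX$;
\item $H^2(X_s,\cO_{X_s})=0$ for all $s\in T$.
\end{itemize}
The last condition follows from Theorem~\ref{thm: FT}(3) and semicontinuity.

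The $L_i$ span $N^1(X)$. Apply \eqref{eq: Hodge} with a relatively ample divisor. Since intersection numbers are constant in flat families, $L_i\mapsto(L_i)_s$ defines an injective linear map $N^1(X)\to N^1(X_s)$.

For surjectivity, we may assume $\dim T>0$. Choose a complete discrete valuation ring $R$ with algebraically closed residue field, and a morphism $\operatorname{Spec}R\to T$ that sends the generic point to the generic point and the closed point to $s$. Since $H^2(X_s,\cO_{X_s})=0$, every line bundle on $X_s$ lifts to the formal completion of $\cX_R$. By Grothendieck's existence theorem, it lifts to $\cX_R$.

The space $N^1$ does not change under extensions of algebraically closed fields. So, on the geometric generic fiber of $\cX_R$, this lift is numerically equivalent to a rational combination of the $L_i$. By \eqref{eq: Hodge}, the same relation holds on $X_s$. This proves surjectivity.

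Finally, each $(L_i)_s$ is nef, so $\Nef(X)$ maps into $\Nef(X_s)$. The reverse inclusion follows from the openness of ampleness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: F}]
Let $\cX\to T=\operatorname{Spec}A$ be a model of $X$. Its globally $F$-regular fibers are of Fano type by \cite[Theorem 4.3]{SS10}, so Theorem~\ref{thm: family} applies. The variety $X$ is obtained from the geometric generic fiber by an extension of algebraically closed fields. Such an extension preserves $N^1$, nefness and semi-ampleness. It also preserves the Picard group, because $H^1(X,\cO_X)=0$ by Theorem~\ref{thm: FT}(3) and semicontinuity. Since a dominant \'etale morphism has non-empty open image, all the assertions follow.
\end{proof}

\subsection{Boundedness of contractions}

\begin{proof}[Proof of Theorem \ref{thm: bounded}]
We use Noetherian induction on $T$. Replacing $T$ by the irreducible components of the closure of the Fano type locus, we may assume that $T$ is integral and that this locus is dense. It then suffices to prove the theorem after a dominant \'etale base change, so we may assume that Theorem~\ref{thm: family}(3) holds.

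We showed that $\NE(Y)$ is generated by finitely many curves. Hence so is $\NE(X)=\pi_*\NE(Y)$. Spread these curves out. By duality, their specializations generate $\NE(X_s)$ for general $s$. This proves (1).

A contraction morphism is determined by the face of the nef cone whose relative interior contains the pullback of an ample class. For each of the finitely many faces of $\Nef(X)$, a semi-ample class in its relative interior defines a contraction morphism $X\to Z$. Spread these morphisms out. For general $s$, their specializations $X_s\to Z_s$ are contraction morphisms, and they account for all faces of $\Nef(X_s)$. So every contraction morphism from $X_s$ is one of them. This proves (2).
\end{proof}

\section{Examples and open questions}\label{sec: examples}

\subsection{Examples}

The Fano type hypothesis in Theorem~\ref{thm: family} cannot be replaced by either of two natural weaker ones.

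\begin{example}
Let $S$ be the blow-up of $\mathbb P^2$ at the base points of a general pencil of cubics. Then $S\times\mathbb P^1$ is rational, and it and its general reductions carry klt Calabi--Yau boundaries. Its nef cone is not polyhedral, because $S$ has infinitely many $(-1)$-curves. So fibers of Calabi--Yau type do not suffice for Theorem~\ref{thm: family}(1).
\end{example}

\begin{example}
Lee and Nagaoka \cite{LN26} construct a family of rational surfaces with a Zariski dense set of Mori dream fibers, whose geometric generic fiber has a nef divisor that is not semi-ample. Taking the product with $\mathbb P^1$ shows that Mori dream fibers do not suffice for Theorem~\ref{thm: family}(2).
\end{example}

\subsection{The movable cone}

Theorem~\ref{thm: F} reduces Conjecture~\ref{conj} for $\Q$-factorial threefolds to statement (M).

\begin{corollary}
Let $X$ be a $\Q$-factorial threefold of globally $F$-regular type. Then $X$ is of Fano type if and only if its movable cone is covered by the nef cones of finitely many small $\Q$-factorial modifications. In particular, $X$ is of Fano type if every movable divisor on it is nef.
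\end{corollary}

\begin{proof}
Necessity follows from \cite{BCHM10}. For the converse, note that small modifications of $X$ are again of globally $F$-regular type \cite[Lemma 2.14]{GOST15}. So (N) holds by Theorem~\ref{thm: F}. Since $H^1(X,\cO_X)=0$, the variety $X$ is a Mori dream space. It is of Fano type by \cite{GOST15}.
\end{proof}

The proof of Proposition~\ref{prop: big} uses that $L$ is nef on each component of $B$. This can fail for a limit of movable classes, so our method does not control infinite sequences of flips. The following would be a natural next step toward (M).

\begin{question}
Does Proposition~\ref{prop: big} hold for every non-zero class $L$ in the closure of the movable cone of $Y$?
\end{question}

\end{document}
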